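\documentclass[aps,pra,amssymb,amsmath,reprint]{revtex4-1}
\usepackage{braket}

\begin{document}

\title{An exclusion principle and optimal fidelities for the transfer\\ of quantum states between atoms and photons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The transfer of $n$ excitations between $M$ identical two-level atoms and $r$ cavity modes is studied for time-independent interactions. The modes have equal collective coupling strengths, while the individual couplings and the photon hopping are arbitrary. We show that a transfer can be complete only if $n\le r$, however many atoms take part. All completely transferable states are identified for $n\le2$, and for every $n$ when the mode detunings have no multiphoton resonance. For a single mode we then optimize the transfer fidelity over the couplings, the detuning and the interaction time. The optimum is exactly $1-(2M-1)^{-2}$ for two photons, and it is $1-n(n-1)/(8M^2)+O(M^{-3})$ for any fixed $n$. When $n$ and $M$ grow with $n/M\to x\le4\sqrt3-6\approx0.928$, the optimum tends to $2\sqrt{1-x}/(2-x)$. For fixed $n>r$ modes and bounded hopping, the infidelity is at least of order $M^{-2}$, and this order is attainable. This last result rests on a new bound for the sum of the $r$ largest occupation numbers of hard-core bosons.
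\end{abstract}

\maketitle

\section{Introduction}

A quantum network needs an interface at which a state carried by light is handed over to matter and later recovered~\cite{czkm}. The simplest interface is a set of atoms that interact with cavity modes for a chosen time. For a single excitation the exchange can be perfect, both in separate Jaynes-Cummings (JC) cells~\cite{yye} and in coupled cavities~\cite{oik}. With more excitations the atoms saturate, and it is no longer obvious which states can be exchanged.

Bougouffa and Ficek~\cite{bf} examined this question for two atoms, two cavities and at most two excitations. They compared a coupling mediated by the atoms with one mediated by photon hopping. By solving the amplitude equations, partly in a secular approximation, they found pairs of states that are completely transferred into each other and traced the failure of other transfers to trapping states.

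Larger systems are usually described by the Tavis-Cummings model~\cite{tc} or by arrays of JC cells. For $M$ atoms and $n\ll M$ photons in one mode, the ensemble acts approximately as an oscillator and the transfer becomes perfect as $M\to\infty$~\cite{fsg,yang}. The effect of a finite $M$ has been examined numerically and in small solvable cases~\cite{yang,paulisch}, and limits on the mean transferred energy are known for related multiphoton interactions~\cite{db}. In arrays, numerical studies show that a second excitation spoils a transfer designed for one~\cite{baum}, and that high fidelities for selected states can be restored by optimizing the couplings~\cite{yue}. Time-dependent control removes the restrictions within each excitation sector of the symmetric model~\cite{dm}. These works leave open how well a static interaction can perform when its couplings may be chosen freely.

In this paper we treat arbitrary numbers of atoms, modes and excitations, without a secular or oscillator approximation. We do not solve the equations of motion. Instead we use the fact that the initial and final states of a perfect transfer have the same energy distribution, as is familiar from spin chains~\cite{kay}. Comparing the two distributions gives an exclusion principle of one excitation per mode, a classification of the transferable states, and the optimal fidelity when complete transfer is forbidden.

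The paper proceeds as follows. Section~\ref{sec2} introduces the model. Complete transfer is analysed in Sec.~\ref{sec3} and optimal transfer in Sec.~\ref{sec4}. Losses are considered in Sec.~\ref{sec5}, and Sec.~\ref{sec6} contains our conclusions. Two longer derivations are given in the Appendices.

\section{General formalism}\label{sec2}

We consider $M$ two-level atoms of equal transition frequency, with operators $\sigma_k^\pm$, and $r$ modes with annihilation operators $a_\mu$. In the rotating-wave approximation and in the frame rotating at the atomic frequency, the Hamiltonian is ($\hbar=1$)
\begin{align}
H&=H_f+V+V^\dagger,\qquad H_f=\sum_{\mu,\nu}h_{\mu\nu}a_\mu^\dagger a_\nu,\nonumber\\
V&=\sum_{k,\mu}G_{k\mu}\sigma_k^+a_\mu=\sum_\mu B_\mu^\dagger a_\mu=\sum_k\sigma_k^+b_k. \label{H}
\end{align}
The Hermitian matrix $h$ contains the detunings and hopping rates. The operator $B_\mu=\sum_kG_{k\mu}^*\sigma_k^-$ is a collective lowering operator, and $b_k=\sum_\mu G_{k\mu}a_\mu$ is the field at atom $k$.

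We assume that the coupling is \emph{balanced}, $G^\dagger G=g^2\mathbb I$, so that all superpositions of the modes have the same collective coupling $g$. We set $g=1$. The condition does not require equal couplings of the individual atoms, and it includes the following two configurations.

In the \emph{atom-mediated} configuration the atoms interact with a single superposition of degenerate modes, and the remaining modes are spectators. Then $r=1$, $h=\delta$ is the detuning, and $G_{k1}=g_k\ge0$ with $\sum_kg_k^2=1$. Phases of the couplings have been absorbed into the atomic states. In the \emph{photon-mediated} configuration each cavity holds one atom, so that $M=r$ and $G=\mathbb I$, or an ensemble of unit collective coupling. The hopping is arbitrary. For $M=2$ these reduce to the systems of Ref.~\cite{bf}, the second with identical cells.

The total number of excitations is conserved, and we fix its value $n\le M$. A \emph{field state} $\ket\phi$ has $n$ photons and all atoms in their ground states. An \emph{atomic state} $\ket\psi$ has $n$ excited atoms and the $r$ modes in the vacuum. Both are normalized. If $\Pi$ projects on the field vacuum, the transfer fidelity is
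\begin{equation}
F(t)=\|\Pi e^{-iHt}\phi\|^2=\max_\psi|\bra\psi e^{-iHt}\ket\phi|^2 .
\end{equation}
The transfer is complete when $F=1$. We allow either sign of $t$, so the results apply to emission as well as absorption. Processes that begin and end with photons in the coupled modes are not considered.

It is useful to regard the atoms as bosons $c_k$ without double occupancy. The physical states are those annihilated by every $c_k^2$. On them $\sigma_k^-=c_k$, and $H$ is the projection of the Hamiltonian $H_b$ obtained by replacing $\sigma_k^-$ with $c_k$. The operators $C_\mu=\sum_kG_{k\mu}^*c_k$ describe $r$ independent bright modes. Hence
\begin{equation}
D(\psi)=n-\sum_\mu\|B_\mu\psi\|^2\ge0
\end{equation}
is the mean number of atomic excitations outside the bright modes.

Since $\sum_kb_k^\dagger b_k$ is the photon number, $V^\dagger V\ket\phi=n\ket\phi$. Vectors with different photon numbers are orthogonal, so
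\begin{equation}
\|H\phi\|^2=n+\|H_f\phi\|^2,\qquad \|H\psi\|^2=n-D(\psi). \label{m2}
\end{equation}
Using $(\sigma_k^+)^2=0$ and $\sum_{k,l}\|b_kb_l\phi\|^2=n(n-1)$, we also find
\begin{align}
\|V^2\phi\|^2&=2n(n-1)-2\sum_k\|b_k^2\phi\|^2, \label{m4a}\\
\|V^{\dagger2}\psi\|^2&=2\sum_{\mu,\nu}\|B_\mu B_\nu\psi\|^2\le2n(n-1). \label{m4b}
\end{align}
Equality holds in Eq.~(\ref{m4b}) when $D(\psi)=0$, because all $n$ excitations are then bright.

\section{Complete transfer of multiple excitation states}\label{sec3}

\subsection{Number of transferable excitations}

Suppose that $e^{-iHt}\ket\phi=\ket\psi$. The two norms in Eq.~(\ref{m2}) must then be equal. One is at least $n$ and the other at most $n$, so
\begin{equation}
H_f\ket\phi=0,\qquad D(\psi)=0. \label{nec}
\end{equation}
The second condition means that $\ket\psi=q(C_1^\dagger,\dots,C_r^\dagger)\ket0$, where $\ket0$ is the state without excitations and $q$ is a homogeneous polynomial of degree $n$.

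The operator $c_k$ acts on $q$ as the directional derivative $L_k=\sum_\mu G_{k\mu}\partial_\mu$, and a physical state has $L_k^2q=0$ for all $k$. Choose $r$ linearly independent rows of $G$, and linear coordinates in which the corresponding $L_k$ are the partial derivatives. Then $q$ has degree at most one in each of the $r$ coordinates. We arrive at an exclusion principle: \emph{for any number of atoms, any hopping and any time, complete transfer requires}
\begin{equation}
n\le r. \label{excl}
\end{equation}
For example, no atomic state can be converted exactly into a NOON state of three or more photons in two balanced modes.

The limiting case $n=r$ is rigid. The polynomial $q$ is then a multiple of the product of all the coordinates, and $L_k^2q=0$ forces each nonzero row of $G$ to be parallel to one of the chosen rows. Since $G^\dagger G=\mathbb I$, these $r$ directions are orthogonal. The atoms must therefore form $r$ groups, each coupled to its own mode.

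\subsection{Form of the transferable states}

Write $\ket\phi=p(a^\dagger)\ket0$ and consider two conditions:
\begin{enumerate}
\item[(i)] All photons occupy modes in the kernel of $h$, that is, normal modes resonant with the atoms.
\item[(ii)] No atom sees two photons: $b_k^2\ket\phi=0$ for every $k$.
\end{enumerate}
If (i) holds, $H_b$ evolves $\ket\phi$ into
\begin{equation}
p(a^\dagger\cos t-iC^\dagger\sin t)\ket0. \label{free}
\end{equation}
Condition (ii) says that $L_k^2p=0$, so this vector is annihilated by every $c_k^2$ at all times. It therefore also solves the Schr\"odinger equation for $H$. We obtain $F(t)=\sin^{2n}t$, and the transfer to $p(C^\dagger)\ket0$ is complete at odd multiples of $\pi/2$.

We now turn to the converse and work with the normal modes, $h={\rm diag}(e_1,\dots,e_r)$. By Eq.~(\ref{nec}), the detunings of the $n$ photons add up to zero in each Fock component of $\ket\phi$. Call it a \emph{multiphoton resonance} if $n$ of the $e_\mu$, with repetitions allowed, add up to zero without all being zero. In the absence of such a resonance, (i) follows at once. This covers $n=1$, every semidefinite $h$, and almost every $h$.

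For $n=2$, resonances are excluded by a trapping state. Define
\begin{equation}
Y=\sum_\mu e_\mu^2a_\mu^\dagger a_\mu,\qquad V_j=\sum_\mu e_\mu^jB_\mu^\dagger a_\mu .
\end{equation}
Removing a photon of detuning $e_\mu$ from $\ket\phi$ leaves one of detuning $-e_\mu$. It follows that $HY\ket\phi=2V_2\ket\phi$ and $H_fV_1\ket\phi=-V_2\ket\phi$. Moreover, $V^\dagger V_1\ket\phi=H_f\ket\phi=0$, and
\begin{equation}
VV_1\ket\phi=\frac12\sum_{\mu,\nu}(e_\mu+e_\nu)B_\mu^\dagger B_\nu^\dagger a_\mu a_\nu\ket\phi=0.
\end{equation}
Thus $\ket\zeta=(Y+2V_1)\ket\phi$ satisfies $H\ket\zeta=0$. This vector contains at most one atomic excitation and is orthogonal to $\ket\psi$. Its overlap with the evolving state is constant, so $\braket{\zeta|\phi}=\bra\phi Y\ket\phi=0$. This is condition (i).

Condition (ii) now follows from the fourth moment of the energy. Under (i) we have $H^2\ket\phi=n\ket\phi+V^2\ket\phi$, and Eq.~(\ref{m4a}) gives
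\begin{equation}
\|H^2\phi\|^2=n^2+2n(n-1)-2\sum_k\|b_k^2\phi\|^2 .
\end{equation}
The zero-photon part of $H^2\ket\psi$ has norm at least $\|V^\dagger\psi\|^2=n$. Its two-photon part saturates Eq.~(\ref{m4b}). Hence $\|H^2\psi\|^2\ge n^2+2n(n-1)$, and the two moments can agree only if (ii) holds.

We conclude that \emph{conditions (i) and (ii) are always sufficient for complete transfer, and they are necessary if $n\le2$ or if there is no multiphoton resonance}. In view of Eq.~(\ref{excl}), this settles the problem for $r\le2$ and any number of atoms.

\subsection{Transfer mediated by atoms}

For $r=1$, the only completely transferable excitation is one photon at $\delta=0$. It is mapped to $\sum_kg_k\sigma_k^+\ket0$. No arrangement of couplings allows a second photon to be absorbed with certainty. The conversion of a one-photon into a two-photon NOON state found in Ref.~\cite{bf} agrees with this rule, since one of its photons stays in the spectator mode.

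The restriction to balanced couplings matters once a second mode takes part. Let $h=0$, $M=r=2$, and let the rows of $G$ be $(\lambda_1,\pm\lambda_2)/\sqrt2$ with $\lambda_1\ne\lambda_2$. Denote by $\ket{ee}$ the doubly excited atomic state and by $\ket{\mathcal N}$ the field state $(\ket{2,0}-\ket{0,2})/\sqrt2$. Direct application of $H$ shows that $\ket{ee}-\ket{\mathcal N}$ is stationary. The orthogonal combination $\ket{ee}+\ket{\mathcal N}$ oscillates at two frequencies $\omega_\pm$, whose squares are the eigenvalues of
\begin{equation}
\begin{pmatrix}3\lambda_1^2&\lambda_1\lambda_2\\ \lambda_1\lambda_2&3\lambda_2^2\end{pmatrix}.
\end{equation}
The ratio $\omega_+/\omega_-$ takes every value above $\sqrt2$. If it equals $3$, then $\ket{ee}$ turns into $-\ket{\mathcal N}$ at $t=\pi/\omega_-$, although $\ket{\mathcal N}$ violates (ii). A product state is thus converted exactly into a NOON state, and the classification above does not extend to unbalanced couplings.

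\subsection{Transfer mediated by photons}

For two identical JC cells with detuning $\delta$ and hopping $\kappa\ne0$, the eigenvalues of $h$ are $\delta\pm\kappa$. The kernel is at most one dimensional, and two photons in that delocalized mode violate (ii). The complete list of transferable states therefore consists of one photon in the symmetric mode at $\delta=-\kappa$ and one photon in the antisymmetric mode at $\delta=\kappa$. The list is exact for every $\kappa/g$. In particular, two excited atoms never release both quanta with certainty.

Larger arrays can do better. In a uniform resonant ring of four cells, the state $\frac12(a_1^\dagger-a_3^\dagger)(a_2^\dagger-a_4^\dagger)\ket0$ satisfies (i) and (ii) for any $\kappa$. The same holds for any product of nonoverlapping localized states of a resonant flat band, by the mechanism known for localized magnons~\cite{magnon}. Since $G=\mathbb I$, each photon is replaced by an excitation of the atom in the same cavity, and all entanglement between the cavities passes to the atoms.

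\section{Optimal transfer of multiple excitation states}\label{sec4}

When $n>r$ we ask how close to unity the fidelity can come. Let $A$ be a real function of $H$ with $\bra\phi A\ket\phi=0$. Suppose that in the sector with $n$ excitations
\begin{equation}
\Pi A\Pi\ge A_0\Pi,\quad \|A\phi\|\le A_1,\quad \|(1-\Pi)A\Pi\|\le A_2 .
\end{equation}
Put $\ket\xi=e^{-iHt}\ket\phi$ and, for $F>0$, $\ket\psi=\Pi\ket\xi/\sqrt F$. The vector $A\ket\xi$ is orthogonal to $\ket\xi$ and has norm at most $A_1$, so $|\bra\psi A\ket\xi|\le A_1\sqrt{1-F}$. Splitting $\ket\xi$ with $\Pi$ gives ${\rm Re}\bra\psi A\ket\xi\ge A_0\sqrt F-A_2\sqrt{1-F}$. Hence, at all times,
\begin{equation}
A_0\sqrt F\le(A_1+A_2)\sqrt{1-F}. \label{test}
\end{equation}
This is an operator analogue of a known bound on the overlap of two distributions with given means and variances~\cite{nishiyama}.

\subsection{Transfer mediated by atoms}

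Let $r=1$ and $2\le n\le M$. We denote by $F_*(n,M)$ the supremum of $F$ over all $g_k$, $\delta$ and $t$. We shall use the theorem of Tennie, Vedral and Schilling~\cite{tvs}: if $B=\sum_kg_k\sigma_k^-$ and $\ket\chi$ is any state with $m$ excited atoms, then
\begin{equation}
\|B\chi\|^2\le\frac{m(M-m+1)}{M}\Big(\sum_kg_k^2\Big)\|\chi\|^2 . \label{tvs}
\end{equation}

\subsubsection{The case of finite $n$ and $M$}

Choose $A=n+n(n-1)\delta^2-H(H-\delta)$. Then
\begin{align}
A\ket\phi&=-2(n-1)\delta V\ket\phi-V^2\ket\phi,\\
A\ket\psi&=[n+n(n-1)\delta^2-B^\dagger B]\ket\psi-V^{\dagger2}\ket\psi .
\end{align}
We apply Eqs.~(\ref{m4a}), (\ref{m4b}) and (\ref{tvs}), together with $\sum_kg_k^4\ge1/M$. They allow us to take
\begin{align}
A_0&=n(n-1)(M^{-1}+\delta^2),\nonumber\\
A_1&=s_1+2n(n-1)^2\delta^2/s_1,\qquad A_2=s_2,
\end{align}
where
\begin{align}
s_1^2&=2n(n-1)(M-1)/M,\nonumber\\
s_2^2&=2n(n-1)(M-n+1)(M-n+2)/M^2 .
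\end{align}
For $A_1$ we used $(s_1^2+z)^{1/2}\le s_1+z/(2s_1)$.

The ratio $A_0/(A_1+A_2)$ varies monotonically with $\delta^2$, from $n(n-1)/[M(s_1+s_2)]$ to $s_1/[2(n-1)]$. The first value is the smaller one, because $s_1^2\ge2n(n-1)^2/M$. Equation~(\ref{test}) thus gives, for all couplings, detunings and times,
\begin{equation}
\frac{1-F}{F}\ge\frac{n(n-1)/2}{\big[\sqrt{M(M-1)}+\sqrt{(M-n+1)(M-n+2)}\big]^2}. \label{finite}
\end{equation}
In particular, a fidelity $1-\epsilon$ requires $M^2\ge n(n-1)(1-\epsilon)/(8\epsilon)$.

To see how sharp this is, take equal couplings and $\delta=0$. The evolution is confined to the states $\ket{\chi_k}$ in which $k$ excitations form a symmetric Dicke state and $n-k$ photons remain. Regarding these as the states of a spin $n/2$, with $K=J_z+n/2$ having eigenvalues $k$, we have
\begin{equation}
H=J_+f(K)+f(K)J_-,\qquad f(k)=\sqrt{1-k/M}. \label{spin}
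\end{equation}
For $n=2$ this is a three-state chain with squared couplings $2$ and $2(1-1/M)$, of the type solved in Ref.~\cite{yang}. At $t=\pi/\sqrt{4-2/M}$ its fidelity is $4M(M-1)/(2M-1)^2$, which saturates Eq.~(\ref{finite}). Therefore
\begin{equation}
F_*(2,M)=1-\frac1{(2M-1)^2}. \label{two}
\end{equation}

\subsubsection{The case of fixed $n$ and large $M$}

For fixed $n$, expansion of Eq.~(\ref{spin}) gives
\begin{equation}
H=2\Lambda J_x-\frac{\{J_z,J_x\}}{2M}+O(M^{-2}),\quad\Lambda=1-\frac{n-1}{4M}.
\end{equation}
The first term is the approximation used in Ref.~\cite{yang}. It takes $\ket{\chi_0}$ to $\ket{\chi_n}$ at $t=\pi/(2\Lambda)$. In its interaction picture $J_z$ becomes $J_z\cos2\Lambda t+J_y\sin2\Lambda t$, so the state at that time is
\begin{equation}
\Big[1+\frac{i}{2M}\{J_y,J_x\}\Big]\ket{\chi_0}+O(M^{-2}).
\end{equation}
Here $\{J_y,J_x\}=(J_+^2-J_-^2)/(2i)$ and $\|J_+^2\chi_0\|^2=2n(n-1)$. The weight outside $\ket{\chi_0}$ is $n(n-1)/(8M^2)+O(M^{-3})$, which matches Eq.~(\ref{finite}). We obtain
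\begin{equation}
F_*(n,M)=1-\frac{n(n-1)}{8M^2}+O(M^{-3}). \label{fixed}
\end{equation}

\subsubsection{The case of a finite ratio $n/M$}

Now let $n,M\to\infty$ with $n/M\to x$, where $0<x<1$. A few moments are no longer enough, and we compare the full distributions of $X=H/\sqrt n$ in $\ket\phi$ and in $\ket\psi=\Pi\ket\xi/\sqrt F$.

Take any sequence of couplings, detunings and times along which $F$ has a positive limit. Order the couplings as $g_1\ge g_2\ge\dots$ and pass to a subsequence with $g_k\to\gamma_k$ for each $k$. The number $w=1-\sum_k\gamma_k^2$ is the weight carried by weakly coupled atoms. Equation~(\ref{test}) with $A=\pm(n\delta-H)$, $A_0=n|\delta|$ and $A_1=A_2=\sqrt n$ shows that $\delta\sqrt n$ is bounded. We may therefore assume $\delta\sqrt n\to d$.

A moment of fixed order in $\ket\phi$ involves only a bounded number of atomic excitations. On such states $B$ and $B^\dagger$ are bounded, $a/\sqrt n$ removes a photon with amplitude $1+O(1/n)$, and $H_f/\sqrt n=d+o(1)$. Up to $o(1)$, the moments of $X$ are thus those of $d+\sum_kg_k\sigma_k^x$ in the atomic ground state. This variable is distributed as $d+\sum_kg_k\varepsilon_k$, with independent random signs $\varepsilon_k$.

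The even moments of $\sum_kg_k\varepsilon_k$ are bounded by the standard Gaussian ones, and its characteristic function $\prod_k\cos(g_ks)$ tends to $e^{-ws^2/2}\prod_k\cos(\gamma_ks)$. By the method of moments, the distribution of $X$ in $\ket\phi$ converges to the law $\mathcal P_\phi$ of
\begin{equation}
d+\sum_k\gamma_k\varepsilon_k+\sqrt w\,Z, \label{law}
\end{equation}
where $Z$ is an independent standard Gaussian variable.

A moment of fixed order in $\ket\psi$ involves only a bounded number $j$ of photons, and there $H_f/\sqrt n\to0$. Split $B$ into the contribution of the first $L$ atoms, whose norm is at most $\sqrt L$, and the rest. Apply Eq.~(\ref{tvs}) to the rest, and let first $n\to\infty$ and then $L\to\infty$. The block of $X$ that connects $j$ and $j+1$ photons is then seen to have asymptotic norm at most $[(j+1)w(1-x)]^{1/2}$.

Summing over all paths from $j=0$ back to $j=0$, as for an oscillator quadrature, we get
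\begin{equation}
\limsup\bra\psi X^{2m}\ket\psi\le(2m-1)!!\,[w(1-x)]^m . \label{mom}
\end{equation}
Along a further subsequence the distribution in $\ket\psi$ converges weakly to a law $\mathcal P_\psi$, whose even moments obey the same bounds.

For a positive function $u$, the Cauchy-Schwarz inequality and conservation of energy give
\begin{equation}
F=|\braket{\psi|\xi}|^2\le\bra\phi u(X)\ket\phi\bra\psi u(X)^{-1}\ket\psi .
\end{equation}
Take $u=\max(e^{-cX^2},\epsilon)$ with $c,\epsilon>0$, let $n\to\infty$, and then let $\epsilon\to0$. For $2cw(1-x)<1$ we find
\begin{align}
\lim F&\le\int e^{-cX^2}d\mathcal P_\phi\int e^{cX^2}d\mathcal P_\psi\nonumber\\
&\le\big\{(1+2cw)[1-2cw(1-x)]\big\}^{-1/2}. \label{cs}
\end{align}
The first integral was bounded by averaging over $Z$ in Eq.~(\ref{law}), since a shift of the Gaussian can only reduce it. The second was bounded by summing Eq.~(\ref{mom}).

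If $w>0$, the choice $2cw=x/[2(1-x)]$ reduces the right side of Eq.~(\ref{cs}) to
\begin{equation}
F_\infty(x)=\frac{2\sqrt{1-x}}{2-x}. \label{Finf}
\end{equation}
If $w=0$, then $\mathcal P_\psi$ is concentrated at zero, and letting $c\to\infty$ gives $\lim F\le\mathcal P_\phi(\{0\})$. This is at most $1/2$, because $\gamma_1>0$ and at most one value of $\varepsilon_1$ can make the sum (\ref{law}) vanish. In all cases, therefore,
\begin{equation}
\limsup F_*(n,M)\le\max\{F_\infty(x),1/2\}.
\end{equation}

We show in Appendix~\ref{appB} that equal couplings at resonance attain $F_\infty(x)$ for every $x<1$. Since $F_\infty(x)\ge1/2$ exactly when $x\le4\sqrt3-6$, we arrive at
\begin{equation}
\lim F_*(n,M)=\frac{2\sqrt{1-x}}{2-x},\qquad0<x\le4\sqrt3-6. \label{main}
\end{equation}
The formula has a simple meaning. The field state has energy variance $n$, whereas saturation restricts an atomic state to about $n(1-x)$. The value $F_\infty$ is the squared overlap of two Gaussian wave functions with these variances. At half filling it equals $2\sqrt2/3\approx0.943$, and neither unequal couplings nor longer waiting can improve the limit.

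\subsection{Transfer mediated by photons}

Consider next $r$ coupled cavities holding ensembles of atoms, with $n>r$. The argument applies to any balanced $G$. Equation~(\ref{tvs}) must now be replaced by a bound for several bright modes. We prove in Appendix~\ref{appA} that every atomic state satisfies
\begin{equation}
D(\psi)\ge D_0\equiv\frac{(n-r)^2}{M+3n}. \label{kyfan}
\end{equation}
Since the bright modes are arbitrary, this says that the $r$ largest natural occupation numbers of $n$ hard-core bosons on $M$ sites add up to at most $n-D_0$.

Let $\eta=\|h\|$ and $E=\|H_f\phi\|$, and choose $A=n+E^2-H^2$. By Eq.~(\ref{m2}) we may take $A_0=D_0+E^2$. Using $H_fV=VH_f-V_1$, we have
\begin{align}
-A\ket\phi&=(H_f^2-E^2+2VH_f-V_1+V^2)\ket\phi,\nonumber\\
-(1-\Pi)A\ket\psi&=(H_fV^\dagger+V^{\dagger2})\ket\psi .
\end{align}
Here $\|(H_f^2-E^2)\phi\|\le n\eta E$ and $\|VH_f\phi\|=\sqrt nE$. Both $\|V_1\phi\|$ and $\|H_fV^\dagger\psi\|$ are at most $\eta\sqrt n$. With Eqs.~(\ref{m4a}) and (\ref{m4b}) we may take
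\begin{equation}
A_1+A_2=\sqrt8\,n+2\eta\sqrt n+(n\eta+2\sqrt n)E .
\end{equation}
Since $D_0\le n/4$, we have $E\le A_0/(2\sqrt{D_0})\le A_0\sqrt n/(4D_0)$. Together with $A_0\ge D_0$, this gives $(A_1+A_2)/A_0\le2n(2+\eta\sqrt n)/D_0$. Hence, for every field state and every time,
\begin{equation}
\sqrt{\frac{1-F}{F}}\ge\frac{(n-r)^2}{2n(2+\eta\sqrt n)(M+3n)}. \label{multi}
\end{equation}

For fixed $n$, $r$ and $\eta$, the infidelity cannot fall faster than $M^{-2}$. This order is reached at $h=0$. Place one atom and one photon in each of $r-1$ cavities, and all the rest in the last cavity with equal couplings. At the time $\pi/2+O(1/M)$ used for Eq.~(\ref{fixed}), every cavity has an error $O(M^{-2})$.

In summary, the number of modes marks a sharp threshold. With $n\le r$, suitable states are transferred exactly by as few as $n$ atoms. With $n>r$, an error of order $M^{-2}$ is unavoidable at bounded hopping.

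\section{Effect of losses}\label{sec5}

Suppose that the atoms and modes decay independently into vacuum reservoirs at a common rate $\Gamma$. Every quantum jump lowers the number of excitations. The block of the density matrix with $n$ excitations therefore evolves under $H-in\Gamma/2$, and the probability of finding all $n$ quanta in the atoms at $t>0$ is exactly $e^{-n\Gamma t}F(t)$. All our upper bounds remain valid. The optima (\ref{two}), (\ref{fixed}) and (\ref{main}) are reached within a time of order $1/g$, so the losses change them only by a relative amount of order $n\Gamma/g$ when this ratio is small.

\section{Conclusions}\label{sec6}

We have extended the problem of complete transfer from two atoms and two cavities to balanced systems of any size. A static interaction can exchange at most one excitation per mode with certainty. The transferable states are those that occupy resonant modes and never present two photons to the same atom, with a possible exception for multiphoton resonances of three or more photons.

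For a single mode we have found the best fidelity that any choice of couplings, detuning and time can give. It is determined exactly for two photons, to leading order in $1/M$ for any fixed photon number, and in the large-system limit for filling fractions up to $0.928$. Equal couplings at resonance attain it in each case.

Three questions are not settled here. We have not classified the transferable states at multiphoton resonances with $3\le n\le r$. We do not know whether Eq.~(\ref{excl}) survives for unbalanced couplings. Finally, for $x>4\sqrt3-6$ we have shown only that the limiting optimal fidelity lies between $F_\infty(x)$ and $1/2$.

\appendix

\section{Occupation of the bright modes}\label{appA}

Here we derive Eq.~(\ref{kyfan}). The matrix $P=GG^\dagger$ is a projector of rank $r$. Since $\mathbb I-P$ is also a projector,
\begin{equation}
D(\psi)=\sum_kd_k,\qquad d_k=\Big\|\Big(\sigma_k^--\sum_lP_{kl}\sigma_l^-\Big)\psi\Big\|^2 .
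\end{equation}
Fix $k$ and write $\ket\psi=\ket{g}_k\ket{\psi_0}+\ket{e}_k\ket{\psi_1}$. Put $\nu=\|\psi_1\|^2$, $p=P_{kk}$ and $\beta=\sum_{l\ne k}P_{kl}\sigma_l^-$. Then $d_k=d'+d''$, where
\begin{equation}
d'=\|(1-p)\psi_1-\beta\psi_0\|^2,\qquad d''=\|\beta\psi_1\|^2 .
\end{equation}
Because $[\sigma_l^-,\sigma_l^+]\le1$, we have $[\beta,\beta^\dagger]\le\sum_{l\ne k}|P_{kl}|^2=p(1-p)$.

Let $u=(1-p)\nu$ and $y=u-{\rm Re}\bra{\psi_1}\beta\ket{\psi_0}$. The Cauchy-Schwarz inequality gives $|y|\le\sqrt{\nu d'}$, and also
\begin{equation}
(u-y)^2\le(1-\nu)\|\beta^\dagger\psi_1\|^2\le(1-\nu)(d''+pu).
\end{equation}
Since $u-p(1-\nu)=\nu-p$, it follows that $uz\le(1-\nu)d''$, where $z=\nu-p-2|y|$. If $z>0$, then $z\le u$ and so $z^2\le(1-\nu)d''$. For either sign of $z$ we obtain
\begin{equation}
\nu-p\le2\sqrt{\nu d'}+\sqrt{(1-\nu)d''}\le\sqrt{(1+3\nu)d_k}.
\end{equation}
When summed over $k$, the numbers $\nu$ add up to $n$ and the numbers $p$ to $r$. One more use of the Cauchy-Schwarz inequality gives $n-r\le[(M+3n)D(\psi)]^{1/2}$. For $n>r$ this is Eq.~(\ref{kyfan}).

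\section{Fidelity for equal couplings}\label{appB}

We show that the Hamiltonian (\ref{spin}) attains $F_\infty$. The method is to follow the classical trajectory, known from coherent spontaneous emission~\cite{bp}, and to treat the fluctuations around it in the manner of Hepp~\cite{hepp}. In this Appendix $x=n/M$ is kept below a constant smaller than one. All estimates are uniform in $x$ and in time.

Define $\theta(t)$ by $\theta(0)=0$ and
\begin{equation}
\dot\theta=v\equiv\sqrt{1-x\sin^2\theta}.
\end{equation}
It reaches $\pi/2$ at a time $T\le\pi/(2\sqrt{1-x})$. With $R=e^{-2i\theta J_x}$, the state $\ket{\xi'}=R^\dagger\ket\xi$ evolves under $H'=R^\dagger(H-2vJ_x)R$. Since $R(T)$ maps $\ket{\chi_0}$ to $\ket{\chi_n}$ up to a phase, $F(T)=|\braket{\chi_0|\xi'(T)}|^2$.

We start from the identity
\begin{equation}
H-2vJ_x=2[f(K)-v]J_x+J_+[f(K)-f(K+1)].
\end{equation}
Put $\bar k=n\sin^2\theta$, so that $f(\bar k)=v$. For $0\le k\le n$, Taylor's theorem gives
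\begin{align}
f(k)-v&=-\frac{k-\bar k}{2Mv}+O\Big(\frac{(k-\bar k)^2}{n^2}\Big),\nonumber\\
f(k)-f(k+1)&=\frac1{2Mv}+O\Big(\frac{|k-\bar k|+1}{n^2}\Big).
\end{align}
The rotated operators are
\begin{align}
Q\equiv R^\dagger(K-\bar k)R&=K\cos2\theta+J_y\sin2\theta,\nonumber\\
R^\dagger J_+R&=J_x+i(J_y\cos2\theta-J_z\sin2\theta).
\end{align}
For fixed $m$, a product of $l$ factors $Q$ or $J_x$ applied to $\ket{\chi_m}$ has norm $O(n^{l/2})$, while $\|J_+\|\le n$. Both Taylor remainders therefore contribute $O(n^{-1/2})$ to $H'\ket{\chi_m}$, and
\begin{equation}
H'\ket{\chi_m}=\Big(\frac{R^\dagger J_+R}{2Mv}-\frac{QJ_x}{Mv}\Big)\ket{\chi_m}+O(n^{-1/2}).
\end{equation}

Identify the $\ket{\chi_m}$ with the number states of an oscillator $\alpha$. For fixed $m$ we have $J_+/\sqrt n=\alpha^\dagger+O(1/n)$. Up to terms of order $\sqrt n$, the operator $R^\dagger J_+R$ then acts as $(in/2)\sin2\theta$, and $QJ_x$ acts as $-(in/4)(\alpha^{\dagger2}-\alpha^2-1)\sin2\theta$. The constants cancel, leaving
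\begin{equation}
H'\ket{\chi_m}=\frac{ix\sin2\theta}{4v}(\alpha^{\dagger2}-\alpha^2)\ket{\chi_m}+O(n^{-1/2}). \label{sq}
\end{equation}
The leading term generates the squeezed vacuum $\exp[\rho(\alpha^{\dagger2}-\alpha^2)/2]\ket{\chi_0}$. The parameter $\rho(t)$ increases from zero to
\begin{equation}
\rho(T)=\int_0^{\pi/2}\frac{x\sin2\theta\,d\theta}{2(1-x\sin^2\theta)}=-\frac12\ln(1-x).
\end{equation}

To control the error, truncate this squeezed state at $m\le L$. Its number-state amplitudes are at most $[\tanh\rho(T)]^{m/2}$ in modulus. The truncated vector therefore solves the oscillator equation up to a residual $\epsilon_L$, which tends to zero as $L\to\infty$. By Eq.~(\ref{sq}), it solves the exact equation up to a residual $\epsilon_L+C_Ln^{-1/2}$, with $C_L$ independent of $n$.

The exact evolution is unitary, so the distance of the truncated vector from $\ket{\xi'(T)}$ is at most $T(\epsilon_L+C_Ln^{-1/2})$. Letting first $n\to\infty$ and then $L\to\infty$, we obtain
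\begin{equation}
F(T)=\frac1{\cosh\rho(T)}+o(1)=\frac{2\sqrt{1-x}}{2-x}+o(1).
\end{equation}

\end{document}
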